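\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\CN}{\mathcal{C}_N^{bnd}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mZ}{\mathbb{Z}}
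\newcommand{\mR}{\mathbb{R}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\JW}{\mathrm{JW}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Ver}{\mathsf{Ver}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{The classification of bounded objects in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tensor categories, $N$-spherical functors, bounded objects, universal tensor categories, mixed Verlinde categories}

\begin{abstract}
We classify the $N$-bounded objects of Coulembier and Etingof with no assumption of finiteness, pivotality or symmetry. For every field and every $N$ we construct a tensor category whose tensor functors to any tensor category correspond to the strictly $N$-bounded objects there, which answers a question of these authors. We determine its simple objects and its Grothendieck ring. Over an algebraically closed field we also show that every non-zero, non-invertible bounded object of a braided tensor category comes from a twisted mixed Verlinde category. The symmetric case of this statement is a conjecture of Coulembier and Etingof.
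\end{abstract}

\maketitle

\section*{Introduction}

In \cite{CE}, Coulembier and Etingof call an object $X$ of a tensor category {\em $N$-bounded} when tensoring with $X$ is an $N$-spherical functor, in the sense of \cite{DKS}, on the derived category. It is {\em strictly} $N$-bounded if $N$ is minimal. They prove that in a quasi-finite tensor category these are the objects of Frobenius-Perron dimension $2\cos(\pi/N)$. If the category is also symmetric, they classify them in terms of the categories $\Ver_{p^n}$ of \cite{BEO}, see \cite[Theorems~5.1.1 and~5.4.1]{CE}. Two problems are left open. The first, \cite[Conjecture~5.3.2]{CE}, is to remove quasi-finiteness from the classification. The second, \cite[Question~5.6.1]{CE}, drops symmetry as well: is there a single tensor category $\CN$ which classifies the strictly $N$-bounded objects of all tensor categories?

Here we answer the question affirmatively, for all $N$ and over every field, and we describe $\CN$ explicitly. We also classify the bounded objects of all braided tensor categories, which contains the conjecture as a special case.

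The closest earlier work is as follows. The theory in \cite{Co} gives a {\em family} of universal categories, and \cite[5.6.3]{CE} points out that already for $N=4$ it is unclear whether this family has one member. Flake, Gruber and Heidersdorf \cite{FGH} used continuants to construct an abelian envelope of the free rigid monoidal category on one object. In essence this is the unbounded case $N=\infty$, for which our description of the Grothendieck ring is due to Chirvasitu \cite{Ch}. We include $N=\infty$ because it needs no separate argument; our contribution concerns finite $N>3$. A universal ($4$-)spherical adjunction of stable $\infty$-categories is constructed in \cite{AG}. Semisimple categories generated by an object of dimension below $2$ are studied in \cite{FK,EM}. Finally, \cite[Conjecture~5.3.2]{CE} is implied by \cite[Conjecture~1.4]{BEO}, which was recently proved for finite categories in \cite{OA,CF}. We do not use these results.

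Section~\ref{SecPrel} fixes notation and recalls what we need from \cite{CE}.

In Section~\ref{SecGen} we treat arbitrary tensor categories. We define $\CN$ as a category of comodules attached to the Dynkin graph $A_{N-1}$, and prove its universal property in Theorem~\ref{ThmUni}. The main idea is to compare a bounded object with the graph through only $N-1$ consecutive duals. In this range the continuant complexes are resolutions, and this yields a non-zero intertwiner between the two. Boundedness then forces the intertwiner to be invertible. We also show that the simple objects of $\CN$ are labelled by the words in $0,\dots,N-2$ which avoid $(0,1,\dots,N-2)$ and its reverse, and that the Grothendieck ring is defined by two continuant relations. This leads to a form of the dimension criterion which holds in every tensor category. In contrast, the growth criterion of \cite{CE} fails without pivotality.

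In Section~\ref{SecBr} we turn to braided tensor categories. Theorem~\ref{ThmBr} states that, for $N>3$, every strictly $N$-bounded object is the image of the generator of a mixed Verlinde category from \cite{STWZ,De}, up to a scalar twist of the braiding. The proof for quasi-finite symmetric categories in \cite{CE} relies on an Adams operation, which is not available here. We analyse the structure of $X\otimes X^\ast$ instead.

\section{Preliminaries}\label{SecPrel}

\subsection{Notation and conventions}

\subsubsection{} Let $\bk$ be a field. All categories and functors are $\bk$-linear. Our conventions for duals are those of \cite{EGNO}, so we have $\ev:X^\ast\otimes X\to\unit$ and $\co:\unit\to X\otimes X^\ast$. Iterated duals are denoted by $X^{(i)}$, $i\in\mZ$. We suppress associativity constraints and index complexes homologically.

An {\bf abelian monoidal category} is an essentially small abelian category with a monoidal structure which is exact in each variable. It is a {\bf tensor category} if it is rigid, $\End(\unit)=\bk$, and every object $X$ has finite length $\ell(X)$. A {\bf tensor functor} is an exact monoidal functor between tensor categories. Such functors are faithful.

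\begin{lemma}\label{LemDual}
In an abelian monoidal category, the objects with a left dual are closed under kernels and cokernels. The same holds for right duals.
\end{lemma}
\begin{proof}
This is standard. If the source and target of $f$ have left duals, exactness of the tensor product gives natural isomorphisms
\begin{align*}
\Hom(Z\otimes\coker f,W)&\simeq\Hom(Z,W\otimes\ker f^\ast),\\
\Hom(\coker f^\ast\otimes Z,W)&\simeq\Hom(Z,\ker f\otimes W),
\end{align*}
compatible with tensoring on the left and on the right respectively. Hence $\ker f^\ast$ is a left dual of $\coker f$, and $\coker f^\ast$ is a left dual of $\ker f$.
\end{proof}

\subsubsection{} Euler's continuants are the non-commutative polynomials given by $E_0=1$, $E_1(y_1)=y_1$ and
$$E_n(y_1,\dots,y_n)=y_1E_{n-1}(y_2,\dots,y_n)-E_{n-2}(y_3,\dots,y_n).$$
We put $\kappa_n(x)=E_n(x,\dots,x)$. Then $\kappa_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$ and $\kappa_n^2-\kappa_{n-1}\kappa_{n+1}=1$.

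\subsection{Chains and words}

\subsubsection{} Let $J\subset\mZ$ be an interval containing $0$. A {\bf $J$-chain} in a monoidal category is a family of objects $(X_i)_{i\in J}$, with evaluations and coevaluations which make $X_{i+1}$ a left dual of $X_i$ whenever $i,i+1\in J$. In a rigid category, every object $X$ extends to a chain $X_i=X^{(i)}$, uniquely up to unique isomorphism.

For a word $w=(i_1,\dots,i_n)$ in $J$ we set $|w|=n$ and $X_w=X_{i_1}\otimes\cdots\otimes X_{i_n}$. An {\bf ascent} of $w$ is a pair of adjacent positions with letters $(i,i+1)$, and a {\bf descent} is such a pair with letters $(i+1,i)$. If $u$ arises from $w$ by deleting an ascent, coevaluation gives a {\bf cup} $X_u\to X_w$. If it arises by deleting a descent, evaluation gives a {\bf cap} $X_w\to X_u$. An ascending, resp.\ descending, {\bf run} is a word in which all adjacent pairs are ascents, resp.\ descents.

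\subsubsection{}\label{Ew} Consider a chain in an abelian monoidal category. Let $\mE_w(X)$ be the complex whose term in degree $-j$ is $\bigoplus X_u$, where the sum runs over the sets of $j$ disjoint descents of $w$ and $u$ is obtained by deleting them. The differential consists of caps with Koszul signs. Ascents and cups similarly give a complex $\mE^w(X)$ in degrees $j\ge0$. We set
$$\Delta(w)=H_0(\mE_w(X)),\qquad \nabla(w)=H_0(\mE^w(X)),\qquad L(w)=\mathrm{im}\big(\Delta(w)\hookrightarrow X_w\twoheadrightarrow\nabla(w)\big).$$
By \cite[Remark~2.1.4]{CE}, the {\bf continuant complexes} are
$$\mE_n(X_i)=\mE_{(i+n-1,\dots,i)}(X)\qquad\text{and}\qquad\mE^n(X_i)=\mE^{(i,\dots,i+n-1)}(X).$$
We denote their homology in degree $0$ by $\mV_n(X_i)$ and $\mV^n(X_i)$. In a rigid category we have $\mE_n(X)^\ast\simeq\mE^n(X^\ast)$. For any $w$, the complex $\mE_w(X)$ is the tensor product of the continuant complexes of the maximal descending runs in $w$, and likewise for $\mE^w(X)$ and ascending runs.

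\subsection{Bounded objects}

\subsubsection{} An object $X$ of a tensor category is {\bf $N$-bounded} if $\mE_{N-1}(X)$ and $\mE^{N-1}(X)$ are acyclic, and {\bf homotopically $N$-bounded} if they are contractible. It is {\bf strictly} $N$-bounded if $N$ is minimal, and we call unbounded objects strictly $\infty$-bounded. The strictly $2$-bounded objects are zero and the strictly $3$-bounded objects are the invertible ones. We set
$$\bD(X)=\lim_{n\to\infty}\ell\big((X^\ast\otimes X)^{\otimes n}\big)^{1/2n}.$$
The next proposition collects \cite[4.1.1, 4.1.7, 4.2.1, 4.2.3, 4.3.1 and 5.2.1]{CE}.

\begin{prop}[Coulembier--Etingof]\label{PropCE}
Let $X$ be strictly $N$-bounded, with $3\le N\le\infty$.
\begin{enumerate}
\item The duals of $X$, and its images under tensor functors, are strictly $N$-bounded.
\item For $n<N$, the homology of $\mE_n(X)$ lies in degree $0$. It is non-zero for $n<N-1$.
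\item If $N<\infty$, then $X$ is simple and $\mV_{N-2}(X)$ is invertible.
\item Let $\bk$ be algebraically closed and $X^{\ast\ast}\simeq X$. Then $\bD(X)=2\cos(\pi/N)$ if $N<\infty$, and $\bD(X)\ge2$ if $N=\infty$.
\end{enumerate}
\end{prop}

\subsubsection{}\label{TypeN} We also need categories in which $\unit$ is not simple. Let $3\le N\le\infty$. We say that an object $X$ of a rigid abelian monoidal category has {\bf type $N$} if, for all $i\in\mZ$:
\begin{itemize}
\item the homology of $\mE_n(X_i)$ lies in degree $0$ for $n<N$;
\item if $N<\infty$, then $\mV_{N-2}(X_i)$ is invertible and $\mV_{N-1}(X_i)=0$.
\end{itemize}
By duality the same then holds for $\mE^n$ and $\mV^n$. Strictly $N$-bounded objects have type $N$. For $X$ of type $N$ and $2\le n<N$, there are short exact sequences
\begin{equation}\label{SES}
\begin{gathered}
0\to\mV_n(X_i)\to X_{i+n-1}\otimes\mV_{n-1}(X_i)\to\mV_{n-2}(X_i)\to0,\\
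0\to\mV_n(X_i)\to\mV_{n-1}(X_{i+1})\otimes X_i\to\mV_{n-2}(X_{i+2})\to0,
\end{gathered}
\end{equation}
where the surjections are induced by the leftmost and the rightmost cap. To see this, take the long exact sequence for the subcomplex of $\mE_n(X_i)$ in which the relevant descent has been deleted. There are dual sequences for $\mV^n$, in which the injections are induced by cups.

\section{Arbitrary tensor categories}\label{SecGen}

In this section $\bk$ is any field and $3\le N\le\infty$. All chains and words refer to
$$J=\{0,1,\dots,N-2\}\quad\text{if }N<\infty,\qquad J=\mZ\quad\text{if }N=\infty.$$

\subsection{The universal category}

\subsubsection{} For a finite set $I$, let $\cQ$ be the category of finite dimensional $I\times I$-graded vector spaces, with $(V\otimes W)_{ac}=\bigoplus_bV_{ab}\otimes W_{bc}$. It is a rigid abelian monoidal category. We write $|V|$ for the underlying vector space of $V$, and $|V|^\vee$ for its linear dual.

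For $N<\infty$ we take $I=\{1,\dots,N-1\}$ and define $\Gamma\in\cQ$ by $\Gamma_{ab}=\bk$ if $|a-b|=1$ and $\Gamma_{ab}=0$ otherwise. This is the graph $A_{N-1}$, regarded as an object as in \cite{EO}. For $N=\infty$ we take $I=\{1\}$ and $\Gamma=\bk^2$.

\begin{lemma}\label{LemGamma}
The object $\Gamma$ has type $N$.
\end{lemma}
\begin{proof}
For $N=\infty$ this follows from Proposition~\ref{PropCE}, as $\bk^2$ is not simple. Let $N<\infty$ and let $G$ be the adjacency matrix of $A_{N-1}$. All duals of $\Gamma$ are isomorphic to $\Gamma$, and the Euler characteristic of $\mE_n(\Gamma)$ is the symmetric matrix $\kappa_n(G)$. Since $G$ has a positive eigenvector with eigenvalue $2\cos(\pi/N)$, the matrix $\kappa_n(G)$ has no zero row or column for $n\le N-2$.

By \cite[Proposition~2.2.5(1)]{CE}, which holds in any additive monoidal category, there are exact triangles
$$\mE_{n-1}(\Gamma)^\ast\otimes\mE_{n+1}(\Gamma)\to\mE_n(\Gamma)^\ast\otimes\mE_n(\Gamma)\xrightarrow{\ev}\unit\to.$$
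Let $1\le n\le N-2$ and suppose that $\mE_{n-1}(\Gamma)$ and $\mE_n(\Gamma)$ have homology only in degree $0$. As there are no zero rows or columns, the evaluation of $\mV_n(\Gamma)$ is surjective and $\mV_{n-1}(\Gamma)^\ast\otimes-$ is faithful. So $\mE_{n+1}(\Gamma)$ also has homology only in degree $0$. Finally, $\kappa_{N-1}$ is the characteristic polynomial of $G$. Thus $\kappa_{N-1}(G)=0$ and $\kappa_{N-2}(G)^2=1$, so the non-negative integer matrix $\kappa_{N-2}(G)$ is a permutation matrix.
\end{proof}

\subsubsection{}\label{DefH} Let $H$ be the quotient of the sum of matrix coalgebras $\bigoplus_w|\Gamma_w|^\vee\otimes|\Gamma_w|$ by the relations
$$(\phi\circ f)\otimes x=\phi\otimes f(x),\qquad\text{for all cups and caps $f$}.$$
We define $\CN$ to be the category of finite dimensional right $H$-comodules, and write $U_w$ for the comodule $|\Gamma_w|$. Every object of $\CN$ is a subquotient of a finite direct sum of such comodules. The dual algebra $H^\vee$ consists of the families of endomorphisms of the spaces $|\Gamma_w|$ which commute with cups and caps. It contains the projectors for the $I\times I$-grading, so we have a faithful exact forgetful functor $\omega:\CN\to\cQ$.

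The space $|\Gamma_{vw}|$ is canonically a direct summand of $|\Gamma_v|\otimes|\Gamma_w|$. We multiply $\phi\otimes x$ and $\psi\otimes y$ in $H$ by restricting $\phi\otimes\psi$ and projecting $x\otimes y$ to this summand, as in the face algebras of \cite{Hay}. For comodules $V$ and $W$, the formula
$$x\otimes y\mapsto x_{(0)}\otimes y_{(0)}\otimes x_{(1)}y_{(1)}$$
defines a coaction on the summand $|\omega V\otimes\omega W|$ of $V\otimes_{\bk}W$. With $U_\varnothing$ as unit, the constraints of $\cQ$ are comodule morphisms. Indeed, these claims are equalities between natural transformations of functors which are exact in each variable. They hold for the comodules $U_w$, where $U_v\otimes U_w=U_{vw}$, and therefore for subquotients.

Thus $\CN$ is an abelian monoidal category, $\omega$ is monoidal, and $(U_i)_{i\in J}$ is a chain lifting $(\Gamma_i)_{i\in J}$. Set $U=U_0$. Our main result is the following.

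\begin{theorem}\label{ThmUni}
The category $\CN$ is a tensor category over $\bk$. For every tensor category $\cC$ over $\bk$, the assignment $F\mapsto F(U)$ is an equivalence of groupoids
$$\{\text{tensor functors }\CN\to\cC\}\;\xrightarrow{\sim}\;\{\text{strictly $N$-bounded objects of }\cC\}.$$
\end{theorem}

For $N<\infty$, call a word {\bf admissible} if neither $(0,1,\dots,N-2)$ nor $(N-2,\dots,1,0)$ occurs in it in consecutive positions. For $N=\infty$ all words are admissible. From now on $\Delta(w)$, $\nabla(w)$ and $L(w)$ refer to the chain $(U_i)$.

\begin{theorem}\label{ThmStr}
\begin{enumerate}
\item The objects $L(w)$, for $w$ admissible, are absolutely simple and represent each isomorphism class of simple objects in $\CN$ exactly once.
\item Each of them is a tensor product of objects $\mV_n(U_i)$ and $\mV^n(U_i)$ attached to runs in $J$ of length $n\le N-2$.
\item For $N<\infty$, the assignment $x_i\mapsto[U_i]$ gives an isomorphism
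$$\mZ\langle x_0,\dots,x_{N-2}\rangle\big/\big(E_{N-1}(x_0,\dots,x_{N-2}),\,E_{N-1}(x_{N-2},\dots,x_0)\big)\;\xrightarrow{\sim}\;K_0(\CN).$$
For $N=\infty$, the ring $K_0(\CN)$ is free on the classes $[U_i]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both $\omega$ and tensor functors are faithful and exact. Hence a complex built from the evaluations and coevaluations of a strictly $N$-bounded object is exact in a given degree if and only if the same complex for $\Gamma$ is.
\end{remark}

The two theorems are proved in Sections~\ref{SecCoend}--\ref{SecUP}.

\subsection{A filtered coend}\label{SecCoend}

\subsubsection{}\label{Setting} We treat two situations at once. In each, $X$ is an object of type $N$ in a category $\cC$, and $B$ is an object of a Grothendieck category $\cM$ with commuting exact actions of $\cC$ on the left and $\cQ$ on the right.
\begin{itemize}
\item[(a)] $X$ is a strictly $N$-bounded object of a tensor category $\cC$. We take $\cM=(\Ind\cC)^I$, with $(M\otimes V)_b=\bigoplus_aM_a\otimes V_{ab}$, and $B=(\unit,\dots,\unit)$.
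\item[(b)] $X=\Gamma$ in $\cC=\cQ$. We take $\cM=\Ind\cQ$ and $B_{ab}=\bk$ for all $a,b$.
\end{itemize}
Put $T(v,u)=X_v^\ast\otimes B\otimes\Gamma_u$. A cup or cap $f:u\to v$ induces morphisms $f^\ast:T(v,-)\to T(u,-)$ and $f_\ast:T(-,u)\to T(-,v)$. Let $M_n$ be the universal object with morphisms $j_w:T(w,w)\to M_n$, for $|w|\le n$, such that
\begin{equation}\label{Dinat}
j_u\circ f^\ast=j_v\circ f_\ast\;:\;T(v,u)\to M_n
\end{equation}
for all cups and caps $f:u\to v$ with $|u|,|v|\le n$. Then \eqref{Dinat} also holds for composites of such cups and caps. Set $M=\varinjlim M_n$. In situation (b) we have $|M|=H$.

For Hopf algebras, filtrations of this kind are studied in \cite{RV1}.

\begin{prop}\label{PropPBW}
Each $M_n\to M$ is a monomorphism. In particular, $M$ contains $M_0=B$.
\end{prop}
\begin{proof}
It suffices to show that $M_{n-1}\to M_n$ is a monomorphism. For $|w|=n$, consider the complex
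$$K(w)=\mE_w(X)^\ast\otimes B\otimes\mE^w(\Gamma).$$
Every run in $J$ has length less than $N$. By \ref{Ew} and the K\"unneth formula, $K(w)$ is therefore exact in positive degrees. We have $K_0(w)=T(w,w)$ and
$$K_1(w)=\bigoplus_{\text{cups }a:u\to w}T(w,u)\;\oplus\bigoplus_{\text{caps }b:w\to v}T(v,w).$$
After adjusting signs, the components of $d_1$ are $a_\ast$ and $b^\ast$. Define $r:K_1(w)\to M_{n-1}$ to have components $j_ua^\ast$ and $j_vb_\ast$. By definition, $M_n$ is the pushout of
$$M_{n-1}\xleftarrow{\;r\;}\bigoplus_{|w|=n}K_1(w)\xrightarrow{\;d_1\;}\bigoplus_{|w|=n}K_0(w).$$
The kernel of $M_{n-1}\to M_n$ is thus $r(\ker d_1)=r(\mathrm{im}\,d_2)$. On each summand of $K_2(w)$, the morphism $d_2$ has two components, with opposite signs. We check that, without the signs, they have the same composite with $r$. There are three kinds of summands.

Two disjoint ascents give a summand $T(w,u)$, and a morphism $h:u\to w$ which factors into two cups in two ways. By \eqref{Dinat} for the first cup of each factorisation, both composites equal $j_uh^\ast$.

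Two disjoint descents give a summand $T(v,w)$ and a morphism $h:w\to v$. In the same way, both composites equal $j_vh_\ast$.

A cup $a:u\to w$ and a cap $b:w\to v$ give a summand $T(v,u)$, and the composites are $j_u(ba)^\ast$ and $j_v(ba)_\ast$. If the ascent and the descent overlap, they share exactly one position, and $ba$ is the identity by a snake relation. Otherwise $ba$ equals a cap followed by a cup, through a word of length $n-4$, and \eqref{Dinat} applies in $M_{n-1}$.
\end{proof}

\subsection{Rigidity}

The following lemma is where boundedness is used.

\begin{lemma}\label{LemExt}
Let $\eta:\cP\to\cB$ be a faithful exact monoidal functor between abelian monoidal categories, with $\cB$ rigid. Let $(P_i)_{i\in J}$ be a chain in $\cP$ such that $\eta(P_0)$ has type $N$. Then every $P_i$ has a left dual and a right dual.
\end{lemma}
\begin{proof}
We may assume $N<\infty$, and we need a left dual of $P_{N-2}$ and a right dual of $P_0$. Caps induce morphisms
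$$P_{N-2}\otimes\mV_{N-2}(P_0)\to\mV_{N-3}(P_0)\qquad\text{and}\qquad\mV_{N-2}(P_1)\otimes P_0\to\mV_{N-3}(P_2),$$
where $\mV_0=\unit$. They are isomorphisms, because $\eta$ sends them to isomorphisms by \eqref{SES}.

The objects $\mV_{N-2}(P_0)$ and $\mV_{N-3}(P_0)$ only involve $P_0,\dots,P_{N-3}$, so they have left duals by Lemma~\ref{LemDual}. The evaluation and coevaluation of $\mV_{N-2}(P_0)$ become isomorphisms under $\eta$, so this object is invertible. Hence $P_{N-2}\simeq\mV_{N-3}(P_0)\otimes\mV_{N-2}(P_0)^{-1}$ has a left dual. Similarly, $\mV_{N-2}(P_1)$ and $\mV_{N-3}(P_2)$ have right duals, the former is invertible, and $P_0$ has a right dual.
\end{proof}

\begin{lemma}\label{LemRec}
Let $\cP$ be an abelian monoidal category with a chain $(P_i)_{i\in J}$.
\begin{enumerate}
\item Let $\eta:\cP\to\cQ$ be a faithful exact monoidal functor which sends $(P_i)$ to $(\Gamma_i)$. Then there is an exact monoidal functor $S:\CN\to\cP$ with compatible isomorphisms $\eta S\simeq\omega$ and $S(U_i)\simeq P_i$.
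\item If $\eta=\omega\circ\mathrm{pr}$ for an exact monoidal functor $\mathrm{pr}:\cP\to\CN$ which sends $(P_i)$ to $(U_i)$, then $\eta S\simeq\omega$ lifts to a monoidal isomorphism $\mathrm{pr}\circ S\simeq\id$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Takeuchi's theorem, see \cite[Theorem~1.10.1]{EGNO}, $|\eta|$ identifies $\cP$ with the finite dimensional comodules over the coend $H'$ of $|\eta|$. The formulas in \ref{DefH} define a product on $H'$ and recover the tensor product of $\cP$. The matrix coefficients of the objects $P_w$ give a coalgebra morphism $H\to H'$ which respects products and grading projectors. Corestriction along it is the functor $S$.

In (2), the functor $\mathrm{pr}\circ S$ gives a second $H$-coaction on each comodule, naturally in the comodule. It agrees with the given coaction on each $U_w$, hence on all subquotients of sums of these.
\end{proof}

\begin{corollary}
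The category $\CN$ is rigid, and $U$ has type $N$.
\end{corollary}
\begin{proof}
Let $\cP\subset\CN$ be the full subcategory of objects with a left and a right dual. It is an abelian monoidal subcategory by Lemma~\ref{LemDual}, and contains the $U_i$ by Lemmata~\ref{LemGamma} and~\ref{LemExt}. By Lemma~\ref{LemRec}(2) it contains every object. The second claim can be checked after applying $\omega$.
\end{proof}

\subsection{Simple objects}

\begin{lemma}\label{LemSimple}
Each $L(w)$ is zero or absolutely simple, and the non-zero ones are pairwise non-isomorphic. Apart from one copy of $L(w)$, all composition factors of $U_w$ are of the form $L(v)$ with $|v|<|w|$.
\end{lemma}
\begin{proof}
Let $n=|w|$ and let $\tau:|\nabla(w)|\to|\Delta(w)|$ be any linear map. Define $a_w$ as the composite
$$|U_w|\twoheadrightarrow|\nabla(w)|\xrightarrow{\tau}|\Delta(w)|\hookrightarrow|U_w|,$$
and set $a_v=0$ for all other words with $|v|\le n$. This family commutes with cups and caps between words of length at most $n$. It is thus a functional on $|M_n|$ in situation \ref{Setting}(b), and it extends to some $a\in H^\vee$ by Proposition~\ref{PropPBW}. As $\tau$ varies, $a$ induces every linear endomorphism of $L(w)$, while it acts as zero on $L(v)$ for $v\ne w$ with $|v|\le n$. This proves the first sentence.

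The quotient $U_w/\Delta(w)$ embeds in a sum of objects $U_v$ with $|v|=n-2$, and the kernel of $\Delta(w)\to L(w)$ is a subquotient of such a sum. The second sentence follows by induction.
\end{proof}

In particular $\unit=L(\varnothing)$ is absolutely simple, so $\CN$ is a tensor category. Moreover $U$ is strictly $N$-bounded, since it has type $N$ and $\mV_n(\Gamma)\ne0$ for $n<N-1$.

We now factorise $L(w)$. A result of the same flavour for non-commutative $\mathcal{O}(\mathrm{GL}_2)$ is proved in \cite{RV2}.

\subsubsection{} Suppose that an ascending run of length $a+1$ ends at the letter $k$, and that a descending run of length $b+1$ starts there. Omitting the arguments of $\mV$, we get a morphism
$$\varphi_{a,b}:\;\mV^a\otimes\mV_{b+1}\hookrightarrow\mV^a\otimes U_k\otimes\mV_b\twoheadrightarrow\mV^{a+1}\otimes\mV_b,$$
which moves the shared letter to the ascending run. If the descending run comes first, we write $\varphi_{a,b}$ for the mirror image $\mV_{b+1}\otimes\mV^a\to\mV_b\otimes\mV^{a+1}$.

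\begin{lemma}\label{LemPhi}
The morphism $\varphi_{a,b}$ is an epimorphism if $a\ge b$, and a monomorphism if $a\le b$.
\end{lemma}
\begin{proof}
By symmetry we consider the first version. The claim is clear if $a=0$ or $b=0$. Otherwise, by \eqref{SES} and its dual, $W=\mV^a\otimes U_k\otimes\mV_b$ has subobjects $W_1=\mV^a\otimes\mV_{b+1}$ and $W_2=\mV^{a-1}\otimes\mV_b$ with
$$W/W_1=\mV^a\otimes\mV_{b-1}\qquad\text{and}\qquad W/W_2=\mV^{a+1}\otimes\mV_b.$$
The morphisms $W_1\to W/W_2$ and $W_2\to W/W_1$ both have kernel $W_1\cap W_2$ and cokernel $W/(W_1+W_2)$. The first is $\varphi_{a,b}$. By a snake relation, the second is $\varphi_{a-1,b-1}$ for the letter $k-1$. We conclude by induction.
\end{proof}

\begin{prop}\label{PropFac}
Every word $w$ is a concatenation $w_0\cdots w_m$ of possibly empty runs such that $L(w)\simeq L(w_0)\otimes\cdots\otimes L(w_m)$.
\end{prop}
\begin{proof}
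Both $\Delta(w)$ and $\nabla(w)$ factorise at an adjacent pair which is neither an ascent nor a descent, so we may assume there is no such pair. Then $w$ is covered by runs $\rho_0,\dots,\rho_m$, alternately ascending and descending, where $\rho_{j-1}$ and $\rho_j$ share one position $t_j$.

For $S\subset[m]=\{1,\dots,m\}$, assign $t_j$ to its ascending run if $j\in S$, and to its descending run otherwise. This cuts $w$ into blocks $w_0^S,\dots,w_m^S$. Let $Z_S\subset U_w$ be the intersection of the kernels of the caps inside blocks, and $R_S\subset U_w$ the sum of the images of the cups inside blocks. Then
$$L_S:=L(w_0^S)\otimes\cdots\otimes L(w_m^S)=\mathrm{im}(Z_S\to U_w/R_S).$$
Both $Z_S$ and $R_S$ increase with $S$, so there are compatible morphisms $L_S\to L_{S'}$ for $S\subset S'$. Since $Z_\varnothing=\Delta(w)$ and $U_w/R_{[m]}=\nabla(w)$, the image of $L_\varnothing\to L_{[m]}$ is $L(w)$.

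For $j\notin S$, the morphism $L_S\to L_{S\cup\{j\}}$ is $\varphi_{a,b}$ tensored with identities. Here $a$ and $b$ are the lengths, not counting $t_j$, of the ascending and the descending block at $t_j$. We have
$$\epsilon_j(S):=a-b=\epsilon_j(\varnothing)+\#\big(S\cap\{j-1,j+1\}\big).$$
Start from $\varnothing$ and keep adding elements $j$ with $\epsilon_j\ge0$. We arrive at a set $S$ with $\epsilon_j(S)\le-1$ for all $j\notin S$, and $L_\varnothing\to L_S$ is an epimorphism by Lemma~\ref{LemPhi}. Now add the remaining elements in increasing order. When $j$ is added, at most one of its neighbours has been added since we left $S$, so $\epsilon_j\le0$. Hence $L_S\to L_{[m]}$ is a monomorphism, and $L(w)\simeq L_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmStr}]
If $w$ is not admissible, then $\Delta(w)$ or $\nabla(w)$ has a tensor factor $\mV_{N-1}(U)=0$ or $\mV^{N-1}(U)=0$, so $L(w)=0$. If $w$ is admissible, the runs in Proposition~\ref{PropFac} have length at most $N-2$. Then $L(w)$ is a tensor product of non-zero objects in a tensor category, so it is non-zero. With Lemma~\ref{LemSimple}, this proves (1) and (2).

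By Lemma~\ref{LemSimple}, the classes $[U_w]$ for admissible $w$ form a basis of $K_0(\CN)$. For $N<\infty$, the two relations in (3) hold because they are Euler characteristics of acyclic complexes. They express the two forbidden monomials in terms of shorter ones, so the admissible monomials span the quotient ring. This proves (3).
\end{proof}

\subsection{The universal property}\label{SecUP}

The object $M$ below plays the role that Hopf bi-Galois objects play in \cite{Bi}.

\begin{proof}[Proof of Theorem~\ref{ThmUni}]
We have seen that $\CN$ is a tensor category and that $U$ is strictly $N$-bounded. By Proposition~\ref{PropCE}(1), so is every $F(U)$.

{\em Essential surjectivity.} Let $X\in\cC$ be strictly $N$-bounded, and take $M$ as in \ref{Setting}(a). By Proposition~\ref{PropPBW} we have $M\ne0$. Let $\cL$ be the category of triples $(Y,V,\sigma)$, with $Y\in\cC$, $V\in\cQ$ and a morphism $\sigma:M\otimes V\to Y\otimes M$. Morphisms in $\cL$ are pairs of morphisms compatible with $\sigma$. This is an abelian monoidal category for
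$$(Y,V,\sigma)\otimes(Y',V',\sigma')=\big(Y\otimes Y',\,V\otimes V',\,(Y\otimes\sigma')\circ(\sigma\otimes V')\big),$$
and the forgetful functor $\cL\to\cC\times\cQ$ is faithful, exact and monoidal.

The identifications $X_v^\ast\otimes T(w,w)\otimes\Gamma_v=T(wv,wv)$ induce morphisms $X_v^\ast\otimes M\otimes\Gamma_v\to M$, by \eqref{Dinat} for cups and caps inside $w$. By adjunction we obtain $\sigma_v:M\otimes\Gamma_v\to X_v\otimes M$. These are multiplicative in $v$. They also commute with cups and caps, by \eqref{Dinat} for cups and caps inside $v$. In other words, the objects $P_i=(X_i,\Gamma_i,\sigma_i)$, $i\in J$, form a chain in $\cL$.

By Lemma~\ref{LemExt}, each $P_i$ has a right dual $(Y,V,\sigma)$. Consider the composite
$$X_i\otimes M\xrightarrow{\co}X_i\otimes M\otimes V\otimes\Gamma_i\xrightarrow{\sigma}X_i\otimes Y\otimes M\otimes\Gamma_i\xrightarrow{\ev}M\otimes\Gamma_i.$$
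It is a right inverse of $\sigma_i$ because coevaluation is a morphism in $\cL$, and a left inverse because evaluation is. So the chain lies in the full abelian monoidal subcategory $\cP\subset\cL$ of triples with invertible $\sigma$.

If $(Y,0,\sigma)\in\cP$, then $Y\otimes M=0$ and hence $Y=0$. The exact functor $\cP\to\cQ$ is therefore faithful. Lemma~\ref{LemRec}(1) now gives a tensor functor $\CN\to\cP\to\cC$ which sends $U$ to $X$.

{\em Full faithfulness.} Let $F,F':\CN\to\cC$ be tensor functors, and $\alpha:F(U)\to F'(U)$ an isomorphism. It extends uniquely to an isomorphism of chains $\alpha_i:F(U_i)\to F'(U_i)$. Any monoidal transformation which extends $\alpha$ is thus determined on all $U_w$, hence on all objects.

For existence, consider the abelian monoidal category of pairs $(V,\beta)$, with $V\in\CN$ and $\beta:F(V)\xrightarrow{\sim}F'(V)$. It contains the chain $(U_i,\alpha_i)$. By Lemma~\ref{LemRec}(2), its projection to $\CN$ has a monoidal section which sends $U$ to $(U,\alpha)$. Such a section is a monoidal isomorphism $F\simeq F'$ extending $\alpha$.
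\end{proof}

\subsection{Dimensions}

By a {\bf dimension} on a tensor category we mean a ring homomorphism $d$ from its Grothendieck ring to $\mR$ with $d(Y)=d(Y^\ast)>0$ for all $Y\ne0$. For quasi-finite $\cC$ one can take $\cC'=\cC$ and $d=\FPdim$ in the next corollary, which then becomes \cite[Theorem~5.1.1]{CE}.

\begin{corollary}
Let $X$ be a non-zero object of any tensor category $\cC$. There exist a tensor category $\cC'$ with a dimension $d$, a tensor functor $F:\cC'\to\cC$, and $X'\in\cC'$ with $F(X')\simeq X$. For every such choice:
\begin{enumerate}
\item $X$ is strictly $N$-bounded, for $N<\infty$, if and only if $d(X')=2\cos(\pi/N)$;
\item $X$ is unbounded if and only if $d(X')\ge2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $X$ be strictly $N$-bounded with $N\le\infty$. For existence we take $\cC'=\CN$ and $X'=U$. Set $x=2\cos(\pi/N)$. By Theorem~\ref{ThmStr}(3) there is a homomorphism $d$ with $d(U_i)=x$ for $i\in J$, and it is positive by Theorem~\ref{ThmStr}(2). Invariance under duality can be checked on generators. The only case to check is $U_{N-2}$ for $N<\infty$, where \eqref{SES} gives $d(U_{N-2}^\ast)=\kappa_{N-3}(x)/\kappa_{N-2}(x)=x$.

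For any choice, $X'$ is strictly $N$-bounded. So $\kappa_n(d(X'))$ is positive for $n<N-1$, and is zero for $n=N-1$ if $N<\infty$. This forces $d(X')=2\cos(\pi/N)$ if $N<\infty$, and $d(X')\ge2$ otherwise.
\end{proof}

\begin{example}
Proposition~\ref{PropCE}(4) fails without the assumption $X^{\ast\ast}\simeq X$. Let $N\ge4$. The composition factors of $U^\ast\otimes U$ are $\unit$ and $\mV_2(U)$. For $w=(1,0,1,0,\dots,1,0)$, the procedure in the proof of Proposition~\ref{PropFac} stops at $S=\varnothing$, so all tensor powers of $\mV_2(U)$ are simple. Hence $(U^\ast\otimes U)^{\otimes n}$ has length $2^n$, and $\bD(U)=\sqrt2$ for every $4\le N\le\infty$.
\end{example}

\section{Braided tensor categories}\label{SecBr}

In this section $\bk$ is algebraically closed of characteristic $p\ge0$, and $N$ is finite. Braidings are denoted by $c$, and $\Phi_N$ is the $N$-th cyclotomic polynomial.

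\subsection{The classification}

\subsubsection{}\label{DefVer} For $A\in\bk^\times$, let $\TL^A$ be the pseudo-abelian Temperley-Lieb category with loop value $\delta=-A^2-A^{-2}$. It has the braiding $A+A^{-1}e$, where $e$ is the cap followed by the cup. The condition $\Phi_N(A^4)=0$ means that $N$ is the order of $A^4$, multiplied by a power of $p$ if $p>0$. We use two known facts.

First, the non-zero proper tensor ideals of $\TL^A$ form a strictly decreasing chain $(\cJ_N)$, indexed by the $N>1$ with $\Phi_N(A^4)=0$. The ideal $\cJ_N$ is generated by the Jones-Wenzl idempotent $\JW_{N-1}$. See \cite{GW} for $p=0$ and \cite[\S5]{STWZ} for $p>0$.

Second, $\TL^A/\cJ_N$ is a full subcategory of a braided tensor category $\Ver_N^A$, which it generates under subquotients, and every faithful monoidal functor from $\TL^A/\cJ_N$ to a tensor category extends to a tensor functor on $\Ver_N^A$. For $p=0$ the quotient is already semisimple. For $p>0$ these are the {\bf mixed Verlinde categories}, see \cite{STWZ,De}.

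\subsubsection{} Let $\cB$ be a $\mZ/2$-graded braided tensor category and $t\in\bk^\times$. We write $\cB[t]$ for the tensor category of finitely supported $\mZ$-graded objects of $\cB$ whose component in degree $m$ has parity $m$. Its braiding is that of $\cB$, multiplied by $t^{mn}$ in degrees $(m,n)$. The {\bf generator} of $\Ver_N^A[t]$ is the generator of $\TL^A$, placed in degree $1$.

\begin{theorem}\label{ThmBr}
Let $\cC$ be a braided tensor category, $X\in\cC$ and $N>3$. The following are equivalent:
\begin{enumerate}
\item $X$ is strictly $N$-bounded;
\item for some $A,t\in\bk^\times$ with $\Phi_N(A^4)=0$, there is a braided tensor functor $\Ver_N^A[t]\to\cC$ which sends the generator to $X$.
\end{enumerate}
In this case $X$ is homotopically $N$-bounded, and $c_{X,X}=t(A+A^{-1}e)$ for an endomorphism $e$ with invertible image and $e^2=\delta e$.
\end{theorem}

As a special case we obtain \cite[Conjecture~5.3.2]{CE}.

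\begin{corollary}
Let $X$ be strictly $N$-bounded, with $N>3$, in any symmetric tensor category. Then $p>0$, $N$ is a power of $p$, one of $\wedge^2X$ and $\mathrm{Sym}^2X$ is invertible, $\dim X=\pm2$, and $X$ is homotopically $N$-bounded.
\end{corollary}
\begin{proof}
Comparing the coefficients of $1$ and $e$ in $c_{X,X}^2=1$ gives $tA=\pm1$ and $A^4=1$. Thus $\Phi_N(1)=0$, so $p>0$ and $N$ is a power of $p$. Moreover one of $1\mp c_{X,X}$ is a non-zero multiple of $e$. The image of $1-c_{X,X}$ is $\wedge^2X$, and for $p\ne2$ the image of $1+c_{X,X}$ is $\mathrm{Sym}^2X$. Finally, $p^n$-bounded objects have dimension $\pm2$ by \cite[Theorem~5.3.1(2)]{CE}.
\end{proof}

We prove Theorem~\ref{ThmBr} in Section~\ref{SecPfBr}, after two preparatory steps.

\subsection{Pivotal objects}

The following proposition needs no braiding.

\begin{prop}\label{PropPiv}
Let $X$ be strictly $N$-bounded in a tensor category $\cC$, with $N\ge3$. Suppose that, for some isomorphism $X\simeq X^{\ast\ast}$, the categorical dimensions of $X$ and $X^\ast$ both equal $q+q^{-1}$. Then $\Phi_N(q^2)=0$, and $\JW_{N-1}$ exists and vanishes on $\cdots\otimes X\otimes X^\ast\otimes X$.
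\end{prop}
\begin{proof}
Let $\TL$ be the pseudo-abelian Temperley-Lieb category with loop value $q+q^{-1}$ and generator $V$. It is the category of tilting modules for quantum $\mathfrak{sl}_2$, with $V$ two-dimensional, see \cite[\S2]{STWZ}. As tilting modules have no higher extensions, $K^b(\TL)$ is a full subcategory of the derived category of finite dimensional modules. There $V$ is unbounded, because $\bk^2$ is, so $\mE_n(V)\simeq\mV_n(V)$ for all $n$.

The Hecke algebra acts on $V^{\otimes N}$ via $T_j=q-e_j$, and $\mV_N(V)$ is the common $q$-eigenspace of the $T_j$. Let $a+b=N$ with $a,b>0$. Consider $\sum_yq^{\ell(y)}T_y$, summed over the shortest coset representatives for $S_N/(S_a\times S_b)$. It maps $\mV_a(V)\otimes\mV_b(V)$ to $\mV_N(V)$, and it acts on $\mV_N(V)$ as $\gamma_a=\sum_yq^{2\ell(y)}$. Up to a power of $q$, this is the quantum binomial coefficient for $(N,a)$. Hence, in $K^b(\TL)$, the endomorphism $\gamma_a\,\id$ of $\mE_N(V)$ factors through $\mE_a(V)\otimes\mE_b(V)$.

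Since the two dimensions agree, \cite[3.2.2]{CE} gives a linear functor $\TL\to\cC$ which sends $V^{\otimes n}$ to the alternating product $\cdots\otimes X^\ast\otimes X$ with $n$ factors. So the endomorphism $\gamma_a\,\id$ of $\mE_N(X)$ factors up to homotopy through $\mE_a(X^{(b)})\otimes\mE_b(X)$. This complex has homology only in degree $0$. On the other hand, $\mE_N(X)\simeq\mV_{N-2}(X)[-1]\ne0$ in the derived category of $\cC$, by \cite[Corollary~4.1.3(1)]{CE}. There are no negative extensions, so $\gamma_a=0$ for $0<a<N$.

By results of Hazi \cite{Ha}, see \cite[Proposition~1.4.7 and Corollary~1.4.8]{CE}, the vanishing of these coefficients implies that $\JW_{N-1}$ exists and that $\Phi_N(q^2)=0$. By \cite[Theorem~3.1.3]{CE}, the acyclic complex $\mE_{N-1}(X)$ is then homotopy equivalent to the image of $\JW_{N-1}$, which is therefore zero.
\end{proof}

\subsection{The two tensor squares}

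Let $X$ be strictly $N$-bounded in a braided tensor category $\cC$, with $N>3$. Set $d=2\cos(\pi/N)$. For $Y\in\cC$ we write $B_Y=Y\otimes Y^\ast$, and $B=B_X$. The braiding gives $Y^{\ast\ast}\simeq Y$ and $B_Y\simeq B_{Y^\ast}\simeq B_Y^\ast$. By adjunction,
\begin{equation}\label{EndHom}
\End(Y\otimes Z)\simeq\Hom(B_Y,B_Z)\qquad\text{as vector spaces.}
\end{equation}

\subsubsection{}\label{Dadd} The ring $K_0(\cC)$ is commutative. The relation $[\mE_{N-1}(X)]=0$, multiplied by $[X^\ast]$ if $N$ is even, is a monic equation for $[B]$ over $\mZ$. So only finitely many simple objects occur in the tensor powers of $B$. The Serre subcategory $\cC_0$ which they generate is a tensor category. On it, $\FPdim$ is defined and equals the growth rate of lengths of tensor powers, see \cite[Lemma~8.3]{CEO}.

For $n\ge0$, let $\cC_n$ be the Serre subcategory of objects $Y$ for which $Y'=Y\otimes(X^\ast)^{\otimes n}$ lies in $\cC_0$. For such $Y$ we have $B_Y\subset B_Y\otimes B^{\otimes n}\simeq B_{Y'}\in\cC_0$, and therefore
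$$\bD(Y)^2=\FPdim B_Y,\qquad\bD(Y)\,d^n=\FPdim Y'.$$
Thus $\bD$ is additive on short exact sequences in each $\cC_n$, and it is multiplicative on tensor products of objects of these categories and their duals. By Proposition~\ref{PropCE}(4), the smallest values of $\bD$ are
\begin{equation}\label{Values}
0,\quad1,\quad\sqrt2,\quad\phi=(1+\sqrt5)/2,
\end{equation}
and $\bD(Y)=1$ if and only if $Y$ is invertible.

The objects $B$ and $X\otimes X$ have $\bD=d^2<4$, so they have length at most $3$. {\em If the length is $3$, then at least two composition factors are invertible.} Indeed, as $3\sqrt2>4$ and $1+\sqrt2+\phi>4$, the only alternative is $d^2=1+2\sqrt2$. This number has a negative Galois conjugate, whereas $d$ is totally real.

\begin{lemma}\label{LemComm}
The algebra $B=X\otimes X^\ast$ is not commutative in $\cC$.
\end{lemma}
\begin{proof}
Let $\mu:B\otimes X\to X$ be the action. If $B$ is commutative, then $\mu\circ c_{X,B}:X\otimes B\to X$ is a morphism of left $B$-modules. The functor $X\otimes-$ from $\cC$ to left $B$-modules is fully faithful, so this morphism is $X\otimes\varepsilon$ for some $\varepsilon:B\to\unit$. Then $\mu=\varepsilon\otimes X$, which means that $\id_B$ factors through $\unit$. This is impossible, as $X$ is not invertible.
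\end{proof}

\begin{lemma}\label{LemB}
Either $B$ has length $2$, or it is uniserial with layers $\unit,Z,\unit$, where $Z\not\simeq\unit$. In particular, $\End(B)$ and $\End(X\otimes X)$ have dimension $2$.
\end{lemma}
\begin{proof}
Since $X$ is simple, $\Hom(\unit,B)$ and $\Hom(B,\unit)$ have dimension $1$. The second sentence thus follows from the first and \eqref{EndHom}. We prove the first by induction on $N$. Suppose that $B$ has length $3$, with composition factors $\unit,g,Z$, where $g$ is invertible.

If the socle of $B$ is simple, then so is its top by self-duality, and $B$ is uniserial with socle and top $\unit$. Suppose that the socle is not simple. If $Z$ is invertible, the socle is the sum of the elements of the group of invertible objects which fix $X$. This group fixes $B$ and acts freely on invertible objects, so it has order $3$. If $Z$ is not invertible, then $Z\simeq Z^\ast$ is a subobject or a quotient of $B$. Hence it is both, and it is a summand as it has multiplicity one. So we have to exclude three cases:
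\begin{itemize}
\item[(a)] $B=\unit\oplus g\oplus g^2$, with $g^3\simeq\unit$ and $g\otimes X\simeq X$;
\item[(b)] $B$ is uniserial with layers $\unit,\unit,\unit$;
\item[(c)] $B=B'\oplus Z$, where $Z$ is not invertible and $B'$ is $\unit\oplus g$ or a self-extension of $\unit$.
\end{itemize}
Let $m$ be the product of $B$. In (a) and (b) we find a subobject $Y\subset B$ which generates the algebra and satisfies $m\circ c_{Y,Y}=m$ on $Y\otimes Y$. The hexagon axioms then make $B$ commutative, contrary to Lemma~\ref{LemComm}.

(a) Take $Y=g$. The action $g\otimes X\to X$ is invertible, so $m$ is non-zero on $g\otimes g$, and $g$ generates $B$. The double braidings of $g$ with $X$ and with $X^\ast$ are scalars. So is the one with $B$, and it equals $1$ as $\unit\subset B$. Hence the scalar $c_{g,g}$ has square $1$. Its ninth power is $1$ since $g^3\simeq\unit$, so $c_{g,g}=1$.

(b) Here $d^2=3$, so $N=6$. Both categorical dimensions of $X$ vanish, since $\unit$ is not a summand of $B$. Proposition~\ref{PropPiv} gives $\Phi_6(-1)=0$, so $p=3$. Let $Y\subset B$ have length $2$, with inclusion $\iota:\unit\to Y$ and projection $\pi:Y\to\unit$. If $Y$ were a subalgebra, its action on $B/Y\simeq\unit$ would split $\iota$. So $Y$ generates $B$.

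By naturality, the double braiding on $Y\otimes W$ has the form $1+\iota\pi\otimes\partial_W$ for a natural endomorphism $\partial_W$ of $W$. The endomorphisms $\partial_X$ and $\partial_{X^\ast}$ are scalars, and by the hexagon axioms $\partial_B$ is their sum. As $\unit\subset B$, we get $\partial_B=0$, so $\partial_Y=0$ and $c_{Y,Y}^2=1$. Now $\gamma=m\circ(1-c_{Y,Y})$ vanishes on $\unit\otimes Y+Y\otimes\unit$. It therefore factors through $\pi\otimes\pi$, which gives $\gamma\circ c_{Y,Y}=\gamma$. But $c_{Y,Y}^2=1$ gives $\gamma\circ c_{Y,Y}=-\gamma$, so $\gamma=0$.

(c) Set $z=\bD(Z)=d^2-2$. Then $1<z<d$, so $Z$ is strictly $N'$-bounded with $3<N'<N$, and the lemma holds for $B_Z$. By adjunction, $X$ is a proper subobject and a quotient of $Z\otimes X$. Hence $\dim\Hom(B_Z,B)\ge2$ by \eqref{EndHom}. The morphisms which factor through $\unit$ span a line, so $B_Z$ has a quotient isomorphic to $Z$, to $B'$, or to $g\not\simeq\unit$. A uniserial object as in the lemma has no such quotient. So $B_Z$ has length $2$, and $z^2=1+z$ or $z^2=2$. Then
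$$\bD\big((Z\otimes X)/X\big)=(z-1)\sqrt{z+2}$$
lies strictly between $1$ and $\sqrt2$ in the first case, and strictly between $0$ and $1$ in the second. Both contradict \eqref{Values}.
\end{proof}

\begin{lemma}\label{LemInv}
There is an invertible object $h$ which is a subobject and a quotient of $X\otimes X$.
\end{lemma}
\begin{proof}
For invertible $h$, each of the two properties is equivalent to $X\simeq h\otimes X^\ast$. If $X\otimes X$ has length $3$, then by \ref{Dadd} the first or the last factor of a composition series is invertible, and we are done.

Otherwise $X\otimes X$ has length $2$ and, by Lemma~\ref{LemB}, a non-zero non-invertible endomorphism. Its image, kernel and cokernel show that both composition factors are subobjects and quotients. Let $h$ be a factor with $\bD(h)\le d^2/2<d$, and suppose that it is not invertible. Then $X$ is a proper subobject and a quotient of $h\otimes X^\ast$. By \eqref{EndHom} there is a morphism $B_h\to B$ whose image $K$ is neither $0$ nor $\unit$. By Lemma~\ref{LemB}, either $K=B$, or $B/K\simeq\unit$ and $\Hom(K,\unit)=0$. In the latter case $K\oplus\unit$ is a quotient of $B_h$. Either way $\bD(h)^2\ge d^2$, a contradiction.
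\end{proof}

\subsection{Proof of the classification}\label{SecPfBr}

\begin{proof}[Proof of Theorem~\ref{ThmBr}]
The generator of $\Ver_N^A$ is non-zero, and it is homotopically $N$-bounded by \cite[Theorem~3.1.3]{CE}. If it were strictly $N'$-bounded with $N'<N$, then Proposition~\ref{PropPiv}, with $q=-A^2$, would give $\cJ_{N'}\subset\cJ_N$, contrary to \ref{DefVer}. These properties pass to the generator of $\Ver_N^A[t]$ and to its images under tensor functors. So (2) implies (1) and homotopical $N$-boundedness. It also implies the formula for $c_{X,X}$, because $e$ has image $\unit$ in $\Ver_N^A$.

Now assume (1). Take $\iota:h\hookrightarrow X\otimes X$ and $\pi:X\otimes X\twoheadrightarrow h$ as in Lemma~\ref{LemInv}. Their adjoints are non-zero morphisms between simple objects, so $\iota$ and $\pi$ are non-degenerate. Hence
$$u=(X\otimes\pi)(\iota\otimes X):h\otimes X\to X\otimes h,\qquad v=(\pi\otimes X)(X\otimes\iota):X\otimes h\to h\otimes X$$
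are non-zero, and thus invertible. We rescale $\pi$ so that $v=u^{-1}$. Set $e=\iota\pi$, $\delta=\pi\iota\in\bk$, $e_1=e\otimes X$ and $e_2=X\otimes e$. Then
$$e^2=\delta e,\qquad e_1e_2e_1=e_1,\qquad e_2e_1e_2=e_2.$$
Also $e_1\ne e_2$. Otherwise $X\otimes\pi$ would vanish on $\ker\pi\otimes X$, so that $\ker\pi=0$ by non-degeneracy and $X$ would be invertible.

By Lemma~\ref{LemB} we can write $c_{X,X}=\alpha+\beta e$. Here $\alpha\ne0$, since $e$ is not invertible. Also $\beta\ne0$, since $c_{X,X\otimes X}$ conjugates $e_2$ to $e_1$. The braid relation reads
$$\beta(\alpha^2+\alpha\beta\delta+\beta^2)(e_1-e_2)=0.$$
Choose $A$ with $A^2=\alpha/\beta$ and put $t=\alpha/A$. Then $\delta=-A^2-A^{-2}$ and $c_{X,X}=t(A+A^{-1}e)$.

Consider the finitely supported $\mZ$-graded objects of $\cC$, with the braiding $c'$ equal to $t^{-mn}c$ in degrees $(m,n)$. Let $\cD$ be the tensor subcategory generated by $X$ in degree $1$. It contains $h$ in degree $2$, and $c'_{X,X}=A+A^{-1}e$. The relations above give
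$$c'_{X\otimes X,X}\circ e_1=e_2e_1\qquad\text{and}\qquad c'_{X,X\otimes X}\circ e_2=e_1e_2.$$
By naturality, $c'_{h,X}=u$ and $c'_{X,h}=v$. So $h$ has trivial double braiding with $X$, and hence with all of $\cD$. Moreover $c'_{h,h}=1$, because
$$(\iota\otimes h)\,c'_{h,h}=(X\otimes u)(u\otimes X)(h\otimes\iota)=(X\otimes u)(X\otimes v)(\iota\otimes h)=\iota\otimes h.$$
We can therefore de-equivariantise by $h$. This gives a braided category $\overline{\cD}$ with the objects of $\cD$ and morphism spaces $\bigoplus_{j\in\mZ}\Hom(Y,h^j\otimes Z)$. As $h$ has degree $2$, its underlying category is $\cD_0\oplus\cD_1$. So $\overline{\cD}$ is a $\mZ/2$-graded braided tensor category and $\cD\simeq\overline{\cD}[1]$. Forgetting the grading yields a braided tensor functor $\overline{\cD}[t]\to\cC$. The object $X$ is strictly $N$-bounded in $\overline{\cD}$, by Proposition~\ref{PropCE}(1) for the tensor functors $\cC\leftarrow\cD\to\overline{\cD}$.

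In $\overline{\cD}$ we have $h\simeq\unit$, and the equalities $u=c'_{h,X}$ and $v=c'_{X,h}$ become the snake relations for $\iota$ and $\pi$. We obtain a braided monoidal functor $\TL^A\to\overline{\cD}$. By Proposition~\ref{PropPiv} we have $\Phi_N(A^4)=0$, and the kernel of this functor contains $\cJ_N$. It contains no $\cJ_{N'}$ with $N'<N$, since $X$ is not $N'$-bounded. By \ref{DefVer}, the kernel equals $\cJ_N$ and the functor extends to a tensor functor $\Ver_N^A\to\overline{\cD}$. This respects braiding and parity, as both can be checked on $\TL^A$. The composite $\Ver_N^A[t]\to\overline{\cD}[t]\to\cC$ is the functor required in (2).
\end{proof}

\end{document}
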